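\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\spd}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The Minkowski problem in pinched manifolds]{The Minkowski problem in pinched Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a closed, pointwise $\frac12$-pinched manifold of even dimension every positive function is the Gauss curvature of a closed convex hypersurface. In odd dimensions this fails for an open and dense set of such metrics, and near the round sphere it can fail for a constant. The underlying compactness theorem is false for every smaller pinching constant.
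\end{abstract}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $N$ be a closed, connected Riemannian manifold of dimension $n+1$, $n\ge2$, let $f\in C^\infty(N)$ be positive, and let $F$ be a symmetric function of the principal curvatures, defined on the positive cone $\Gamma_+\subset\R^n$. We ask for a closed, strictly convex hypersurface $M$ with
\begin{equation}\label{main}
F|_M=f(x).
\end{equation}
Hypersurfaces are smooth, connected and immersed, and are considered up to reparametrization. Strictly convex means that the second fundamental form is positive definite. The main example is the $n$-th root of the Gauss curvature $K$, for which \eqref{main} is the Minkowski problem in $N$. The question is whether it can be solved for \emph{every} $f$.

If a pair of barriers is given, solutions are provided by the work of Gerhardt \cite{G1,G2}. Without barriers, Guang, Li and Wang \cite{GLW} solved the Minkowski problem for every $f$ in the round sphere of any dimension. They prescribe $K$ as a function of the normal, which is equivalent to \eqref{main} by polarity. Their proof is a min-max argument, and it relies on a variational structure that the equation has in constant curvature.

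For variable curvature, Rosenberg and Smith \cite{RS} developed a degree theory. If $N$ is pointwise $\frac12$-pinched and also globally $\frac14$-pinched, and if $f$ is restricted in terms of the ambient curvature, they showed that the algebraic number of convex solutions is $-\chi(N)$, cf.\ \cite[Section 3.4]{RS} and \cite{S2}. This leaves open the case of general $f$, and in odd dimensions, where $\chi(N)=0$, it gives no solution at all.

Several results suggest that the vanishing of the degree should be harmless. Besides the theorem of Guang, Li and Wang, there is that of Pacard and Xu \cite{PX}: every closed manifold contains spheres of each large constant mean curvature. Mahmoudi \cite{Ma}, extending work of Ye \cite{Ye}, obtained the same conclusion for $K$ as soon as the scalar curvature has one non-degenerate critical point. We shall see that this expectation is wrong, and that the answer depends on the parity of the dimension.

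\begin{definition}
A metric on $N$ is \emph{pointwise $\frac12$-pinched} if at each point the largest and the smallest sectional curvature satisfy $\bar K_{\max}<2\bar K_{\min}$. The set of these metrics, with the $C^\infty$-topology, is denoted by $\mathcal P(N)$.
\end{definition}

Throughout, $F$ belongs to the class $(K)$ recalled in Section \ref{S1}. It contains $K^{1/n}$ and all quotients $(H_n/H_l)^{1/(n-l)}$ of normalized elementary symmetric polynomials.

\subsection{Even dimensions} Here no condition on $f$ is needed.

\begin{thm}\label{even}
Let $N$ be pointwise $\frac12$-pinched and of even dimension, and let $F\in(K)$. Then \eqref{main} has a closed, strictly convex solution for every positive $f\in C^\infty(N)$. If $N$ is simply connected, there are at least two solutions for an open and dense set of such $f$.
\end{thm}

\subsection{Odd dimensions} Here the round metric turns out to be exceptional.

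\begin{thm}\label{odd}
Let $N$ be of odd dimension and let $F\in(K)$. For every metric in an open and dense subset of $\mathcal P(N)$ there is a positive $f\in C^\infty(N)$ for which \eqref{main} has no closed, strictly convex solution.
\end{thm}

\begin{thm}\label{const}
Let $n+1$ be odd and $F\in(K)$. Every $C^\infty$-neighbourhood of the round metric on $S^{n+1}$ contains a metric in which, for some constant $c>0$, no closed, strictly convex hypersurface satisfies $F=c$.
\end{thm}

In particular, there are almost round $3$-spheres that contain no closed immersed surface of a certain constant extrinsic curvature $K>0$. Positively curved $2$-spheres carry closed curves of every constant geodesic curvature, by results of Robeday and Schneider, and Rosenberg and Smith conjectured a corresponding statement for the mean curvature in positively curved $3$-spheres, cf.\ \cite[Section 1.2]{RS}. Its analogue for the Gauss curvature is therefore false.

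\subsection{The pinching constant} The proofs rest on the first half of the next result. The second half shows that $\frac12$ is the exact threshold.

\begin{thm}\label{compact}
\textup{(i)} Let $F\in(K)$, let $g_j\to g$ in $\mathcal P(N)$ and $f_j\to f>0$ in $C^\infty(N)$, and let $M_j$ be closed, strictly convex solutions of $F=f_j$ in $(N,g_j)$. Then a subsequence converges smoothly to a closed, strictly convex solution of $F=f$ in $(N,g)$.

\textup{(ii)} Let $n\ge3$ and $F=K^{1/n}$. On the ellipsoid
\[
N_b=\{x_1^2+\dots+x_{n+1}^2+b^{-2}x_{n+2}^2=1\},\qquad 0<b<1,
\]
for which $\min(\bar K_{\min}/\bar K_{\max})=b^2$, this fails whenever $b^2<\frac12$: there are $f_j\to f>0$ in $C^\infty(N_b)$ and embedded, strictly convex spheres $M_j$ with $F=f_j$ whose principal curvatures are unbounded.
\end{thm}

Part (ii) concerns compactness. We do not decide whether existence can fail on $N_b$.

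Sections \ref{S1} and \ref{S2} collect what we need about curvature functions and hypersurfaces, and Section \ref{S3} contains the curvature estimate. In Section \ref{S4} we show that, for large and almost constant $f$, all solutions correspond to zeros of a vector field on $N$. This field is a gradient up to a term of fifth order in the radius, given by a $1$-form $\alpha$. In Section \ref{S5} we show that $\alpha$ is in general not closed, and in Section \ref{S6} we use this to remove all zeros. The ellipsoids are treated in Section \ref{S7}, and the existence theorem is proved in Section \ref{S8}.

\section{Curvature functions}\label{S1}

We regard $F$ also as a function of a positive definite matrix $(h_{ij})$, with inverse $(\tilde h^{ij})$. We write $F^{ij}$ and $F^{ij,kl}$ for its derivatives, and $F_i=\partial F/\partial\ka_i$. The following class is Gerhardt's, cf.\ \cite[Definition 1.1]{G2}; we add smoothness and a normalization. For the examples named above see \cite[Section 2.2]{G3}.

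\begin{definition}
Let $F\in C^\infty(\Gamma_+)\cap C^0(\bar\Gamma_+)$ be symmetric and homogeneous of degree $1$, with $F(1,\dots,1)=1$. We write $F\in(K)$ if $F_i>0$ in $\Gamma_+$, $F=0$ on $\partial\Gamma_+$, and
\begin{equation}\label{classK}
F^{ij,kl}\eta_{ij}\eta_{kl}\le F^{-1}(F^{ij}\eta_{ij})^2-F^{ik}\tilde h^{jl}\eta_{ij}\eta_{kl}
\end{equation}
for all symmetric matrices $\eta$.
\end{definition}

\begin{lem}\label{LK}
Let $F\in(K)$. Then $F$ is concave, and
\begin{equation}\label{Fn}
F_n\ka_n\ge\tfrac1nF\qquad\text{if }\ka_1\ge\dots\ge\ka_n.
\end{equation}
Moreover, there is $a_F>0$ such that matrices $A$ near the identity, with trace $H$ and trace-free part $A^\circ$, satisfy
\begin{equation}\label{Fexp}
F(A)=\frac Hn-a_F\frac nH|A^\circ|^2+O(|A^\circ|^3).
\end{equation}
\end{lem}

\begin{proof}
The first two assertions are due to Gerhardt, cf.\ \cite[Section 1]{G2}. Since $\sum F_i\ka_i=F$, the Cauchy--Schwarz inequality shows that the right-hand side of \eqref{classK} is non-positive. If $\ka_i>\ka_j$ and the only non-zero entries of $\eta$ are $\eta_{ij}=\eta_{ji}=1$, then \eqref{classK} reads
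\[
2\,\frac{F_i-F_j}{\ka_i-\ka_j}\le-\frac{F_i}{\ka_j}-\frac{F_j}{\ka_i},
\]
that is, $F_i\ka_i\le F_j\ka_j$. This gives \eqref{Fn}.

At the identity, the restriction of $F^{ij,kl}$ to trace-free matrices is $O(n)$-invariant, hence equal to $-2a_F|\eta|^2$ for some $a_F$, and \eqref{classK} gives $2a_F\ge1/n$. Now \eqref{Fexp} follows by homogeneity.
\end{proof}

\section{Notation and preliminary results}\label{S2}

The curvature tensor of $N$ is
\[
\Rm(X,Y,Z,W)=\spd{\bar\nabla_X\bar\nabla_YZ-\bar\nabla_Y\bar\nabla_XZ-\bar\nabla_{[X,Y]}Z}{W},
\]
and $\Ric$ and $R$ are its Ricci and scalar curvature. A hypersurface with unit normal $\nu$ has shape operator $A=\bar\nabla\nu$, second fundamental form $h_{ij}$ and mean curvature $H=\operatorname{tr}A$. In an orthonormal frame the Codazzi equation and its trace are
\begin{gather}
h_{jk;i}-h_{ik;j}=C_{ijk}:=\Rm(e_i,e_j,\nu,e_k),\label{cod}\\
\dv A^\circ=\tfrac{n-1}{n}\,dH+\Ric(\nu,\cdot).\label{divA}
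\end{gather}

\begin{lem}
Let $h_{ij}=\ka_i\delta_{ij}$ at a point, and let $\bar K_{ij}$ and $\bar K_{\nu i}$ be the sectional curvatures of $N$ in the planes $e_i\wedge e_j$ and $\nu\wedge e_i$. For $k\ne1$,
\begin{equation}\label{simons}
\begin{aligned}
h_{11;kk}-h_{kk;11}={}&(\ka_1-\ka_k)(\ka_1\ka_k+2\bar K_{1k}-\bar K_{\nu k})\\
&+\ka_k(\bar K_{\nu1}-\bar K_{\nu k})+O(|\bar\nabla\Rm|).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{cod}, the Ricci identity and the Gauss equation, the left-hand side equals
\[
(\ka_1-\ka_k)(\ka_1\ka_k+\bar K_{1k})+C_{k11;k}-C_{1kk;1}.
\]
Up to components of $\bar\nabla\Rm$ we have $C_{k11;k}=\ka_k(\bar K_{\nu1}-\bar K_{1k})$ and $C_{1kk;1}=\ka_1(\bar K_{\nu k}-\bar K_{1k})$.
\end{proof}

The \emph{Jacobi operator} $J$ of a solution of \eqref{main} assigns to a function $v$ the derivative of $F-f$ under a variation with normal velocity $v$. Its principal part is $-F^{ij}v_{ij}$. The solution is \emph{non-degenerate} if $J$ is invertible. Its \emph{sign} is then $(-1)^\mu$, where $\mu$ is the number of negative real eigenvalues of $J$, counted with algebraic multiplicity. The existence proof will use the following two theorems.

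\begin{thm}[Eschenburg \cite{Es}]\label{esch}
A closed, strictly convex immersed hypersurface in a complete manifold of dimension at least $3$ and non-negative sectional curvature is diffeomorphic to a sphere.
\end{thm}

\begin{thm}[Rosenberg--Smith {\cite[Section 2]{RS}}]\label{degree}
Let $N$ be closed and orientable, and let $F$ be an elliptic curvature function. Let $\mathcal I$ be an open set of unparametrized admissible immersions $S^n\to N$, none of which is a multiple cover, and let $\mathcal O\subset C^\infty(N)$ be open and connected. Suppose that the projection
\[
\{(M,f)\in\mathcal I\times\mathcal O\colon F|_M=f\}\to\mathcal O
\]
is proper. Then those $f\in\mathcal O$ all of whose solutions in $\mathcal I$ are non-degenerate form an open and dense set, and the sum of the signs of the solutions is the same for all of them.
\end{thm}

\section{$C^2$-estimates}\label{S3}

The use of pointwise $\frac12$-pinching in \eqref{simons} goes back to \cite[Section 3.4]{RS}. Combined with \eqref{Fn}, it gives an estimate that holds for all $f$ and has the right scaling when $f$ is large.

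\begin{lem}\label{C2}
Let $F\in(K)$ and $2\bar K_{\min}-\bar K_{\max}\ge\delta>0$ on $N$. Then the principal curvatures of a closed, strictly convex solution of \eqref{main} satisfy
\begin{equation}
\ka_i\le C\sup_N\Big(1+f+\frac{|\bar\nabla f|}{f}+\Big(\frac{|\bar\nabla^2f|}{f}\Big)^{1/2}\Big),
\end{equation}
where $C$ depends only on $n$, $\delta$ and bounds for $\Rm$ and $\bar\nabla\Rm$.
\end{lem}

\begin{proof}
Consider a point at which the largest principal curvature attains its maximum, and let $\ka_1\ge\dots\ge\ka_n$ there. Extending $e_1$ by parallel transport along geodesics, we see that $h_{11;kk}\le0$ for each $k$. Differentiating \eqref{main} twice and using concavity, we obtain
\[
\sum_kF_kh_{kk;11}\ge\bar\nabla^2f(e_1,e_1)-\ka_1\,df(\nu).
\]
Multiply \eqref{simons} by $F_k$ and sum. Since $\sum F_k\ka_k=f$, this yields
\begin{equation}\label{maxp}
0\ge F_n\ka_n\ka_1(\ka_1-\ka_n)+(\delta\ka_1-C)\sum_{k>1}F_k-Cf-|\bar\nabla^2f|-\ka_1|\bar\nabla f|.
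\end{equation}
We may assume $\delta\ka_1\ge C$ and $\ka_1\ge2f$. As $\ka_n\le f$, the first term is at least $f\ka_1^2/(2n)$ by \eqref{Fn}, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact} \textup{(i)}]
Since $F$ vanishes on $\partial\Gamma_+$, Lemma \ref{C2} confines the principal curvatures of the $M_j$ to a compact subset of $\Gamma_+$. The Gauss equation and Myers' theorem bound their intrinsic diameters. Locally, $M_j$ is a graph over a disc of fixed size, and it solves a concave, uniformly elliptic equation. The estimates of Evans--Krylov and Schauder therefore bound all derivatives of its second fundamental form. The Arzel\`a--Ascoli theorem for immersions \cite{S1} gives a convergent subsequence.
\end{proof}

\begin{rem}\label{dim3}
If $n=2$ and $\min f$ is large, Lemma \ref{C2} needs no curvature assumption. Indeed, integrating \eqref{Fn} gives $\ka_1\ka_2\ge f^2$. For $\ka_1\ge2f$, half of the term $(\ka_1-\ka_2)\ka_1\ka_2$ in \eqref{simons} then absorbs all the others.
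\end{rem}

\section{Solutions of large curvature}\label{S4}

Fix a metric $g$ and functions $u,\f_2,\f_4\in C^\infty(N)$. For small $r>0$ we study the equation
\begin{equation}\label{eqr}
F=r^{-1}\f^r\quad\text{in }(N,g^r),\qquad\text{where}\quad g^r=e^{2r^2u}g,\quad\f^r=1+r^2\f_2+r^4\f_4.
\end{equation}
We use the reduction of \cite{Ye,PX,Ma}. For $p\in N$ let $S^n$ be the unit sphere in $(T_pN,g)$, and put
\[
X_{r,p}(y)=\exp^{g^r}_p\big(re^{-r^2u(p)}y\big).
\]
The metric $G=r^{-2}X_{r,p}^*g^r$ on $\{|y|<2\}$ depends smoothly on $(r,p)$, also for $r\le0$, and
\begin{equation}
G=\delta+r^2G_2+r^3G_3+O(r^4).
\end{equation}
Here $G_2$ and $G_3$ are homogeneous polynomials in $y$ of degree $2$ and $3$. They are linear in the tensors $\Rm(p)$ and $\bar\nabla\Rm(p)$ of $g$, respectively.

For a small function $w$ on $S^n$ let $F[w]$ be the value of $F$ on the radial graph $\{(1+w(y))y\}$ in the metric $G$. We look for $w\in C^{2,1/2}(S^n)$, orthogonal to the linear functions, and $V\in T_pN$ such that
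\begin{equation}\label{LS}
F[w]-\f^r\big(X_{r,p}((1+w)y)\big)-\spd Vy=0.
\end{equation}
For $r=0$ this is solved by $(0,0)$, and the linearization
\begin{equation}\label{lin}
(w,V)\mapsto-\tfrac1n(\Delta+n)w-\spd Vy
\end{equation}
is an isomorphism onto $C^{0,1/2}(S^n)$. Hence, for small $|r|$, there is a unique small solution $(w^F,V^F)$. It is smooth in $(r,p,y)$ and of order $O(r^2)$. Let $M_{r,p}\subset N$ be the image of its graph. The same construction applies to $H/n$ in place of $F$ and yields $(w^H,V^H)$.

\begin{lem}\label{class}
Let $g\in\mathcal P(N)$. For small $r>0$, the closed, strictly convex solutions of \eqref{eqr} are exactly the $M_{r,p}$ with $V^F(r,p)=0$.
\end{lem}

\begin{proof}
These hypersurfaces are clearly solutions. Conversely, let $M_j$ be solutions with $r_j\to0$. Lemma \ref{C2} gives $r_j\ka_i\le C$. After rescaling by $r_j^{-1}$, the proof of Theorem \ref{compact} (i) shows that a subsequence converges smoothly to a closed, strictly convex hypersurface in $\R^{n+1}$ with $F=1$.

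For this limit, \eqref{maxp} holds with only its first term. So $\ka_1$ attains its maximum at an umbilic point, and the maximum is $1$. Since $F=1$ and $F$ is strictly monotone, all principal curvatures equal $1$. The limit thus covers a unit sphere, and it does so once because $n\ge2$.

Consequently, $M_j$ is a radial graph in a chart $X_{r_j,p_j}$, with $w_j\to0$ smoothly. Move the centre to $X_{r_j,p_j}(z)$ and consider the linear part of the new graph function. As a function of $z$ it converges in $C^1$ to its Euclidean counterpart, which vanishes at $z=0$ and has differential $-\mathrm{id}$ there. After a shift $z_j\to0$ we may therefore assume that $w_j$ is orthogonal to the linear functions. Then $(w_j,0)$ is the small solution of \eqref{LS}.
\end{proof}

The next lemma is the variational argument of Pacard and Xu \cite{PX}, adapted to our data. Gradients and the Laplacian on $N$ refer to $g$.

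\begin{lem}\label{VH}
There is a function $\psi_0$, depending only on $g$ and $\f_2$, such that with
\begin{equation}\label{psi}
U=-\f_2-\frac{R}{2n(n+3)},\qquad\psi=\psi_0-\f_4+\frac{n\bar\Delta u+Ru}{n(n+3)}
\end{equation}
we have
\begin{equation}
V^H=(\mathrm{id}+O(r))\big(r^3\bar\nabla U+r^5\bar\nabla\psi+O(r^7)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\Omega$ be the domain bounded by the graph of $w^H$, and put
\[
\mathcal E(r,p)=\frac{n+1}{|S^n|}\Big(\frac1n|\partial\Omega|_G-\int_\Omega\f^r\circ X_{r,p}\,d\mathrm{vol}_G\Big).
\]
If $p$ moves with velocity $\xi$, then the hypersurface $X_{r,p}(\partial\Omega)$ moves in $(N,r^{-2}g^r)$ with normal velocity $r^{-1}v_\xi$, where
\begin{equation}\label{vxi}
v_\xi=\spd\xi y+O(r)|\xi|.
\end{equation}
The first variation formula and \eqref{LS} give
\[
r\,d\mathcal E(\xi)=\frac{n+1}{|S^n|}\int_{\partial\Omega}\spd{V^H}y\,v_\xi=\spd{(\mathrm{id}+O(r))V^H}\xi.
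\]
It remains to show that $\mathcal E=\frac1n+r^2U+r^4\psi+O(r^6)$.

The symmetry $(r,y)\mapsto(-r,-y)$ shows that $\mathcal E$ is even in $r$. Suppose first that $u=\f_4=0$. The Euclidean functional is stationary at the unit sphere and $w^H=O(r^2)$, so the coefficient of $r^2$ can be computed with $w=0$. The area of a geodesic sphere and the volume of a geodesic ball differ from their Euclidean values by the factors
\[
1-\frac{Rr^2}{6(n+1)}+O(r^4)\qquad\text{and}\qquad1-\frac{Rr^2}{6(n+3)}+O(r^4).
\]
Hence $\mathcal E=\frac1n+r^2U+r^4\psi_0+O(r^6)$, which defines $\psi_0$.

In general, apply this to the metric $e^{2su}g$ and the function $\f_2+s\f_4$. The expansion is smooth in $s$, and the scalar curvature is $R-2s(n\bar\Delta u+Ru)+O(s^2)$. Setting $s=r^2$ gives the claim.
\end{proof}

The trace-free shape operator of the graph of $w^H$ has an expansion
\begin{equation}\label{A23}
A^\circ=r^2A_2+r^3A_3+O(r^4).
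\end{equation}
Only the linearized equation enters below order $r^4$. At these orders $\f_2$ adds a constant to $w^H$ and a vector to $V^H$, and neither affects $A^\circ$. Thus $A_2$ and $A_3$ are symmetric, trace-free tensors on the round $S^n$ which depend only, and linearly, on $\Rm(p)$ and on $\bar\nabla\Rm(p)$, respectively. Moreover, $A_2$ is invariant under $y\mapsto-y$.

\begin{definition}
The \emph{obstruction form} of $g$ is the $1$-form
\begin{equation}
\alpha(\xi)=\frac1{|S^n|}\int_{S^n}\spd{A_2}{A_3}\spd\xi y,\qquad\xi\in T_pN.
\end{equation}
We write $\alpha=B(\Rm,\bar\nabla\Rm)$, where $B$ is a universal bilinear map.
\end{definition}

\begin{lem}\label{VF}
$V^F=V^H-2(n+1)a_F\,r^5\alpha^\sharp+O(r^6)$.
\end{lem}

\begin{proof}
Insert $(w^H,V^H)$ into the left-hand side of \eqref{LS}. Since $H=n+O(r^2)$, the relations \eqref{Fexp} and \eqref{A23} show that the result is
\[
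-a_F\big(r^4|A_2|^2+2r^5\spd{A_2}{A_3}\big)+O(r^6).
\]
Therefore $(w^F-w^H,V^F-V^H)=O(r^4)$. The linearization at $(w^H,V^H)$ differs from \eqref{lin} by $O(r^2)$, so
\[
\tfrac1n(\Delta+n)(w^F-w^H)+\spd{V^F-V^H}y=-a_F\big(r^4|A_2|^2+2r^5\spd{A_2}{A_3}\big)+O(r^6).
\]
Multiply by $y$ and integrate. The even function $|A_2|^2$ does not contribute.
\end{proof}

\section{The obstruction form}\label{S5}

We need $B$ only for special arguments.

\begin{lem}\label{LB}
Suppose that the Weyl tensor and $dR$ vanish at $p$. Let $E$ be the trace-free Ricci tensor and $T_{kij}=\bar\nabla_k\Ric_{ij}$. Then, at $p$,
\begin{equation}\label{B}
\alpha_k=c_n\big((n+4)E^{ij}T_{kij}-2E^{ij}T_{ijk}\big)
\end{equation}
with a constant $c_n>0$. Furthermore, $B(\Rm,\cdot)=0$ if $\Rm$ has constant sectional curvature.
\end{lem}

\begin{proof}
Let $Y=E(y,y)$, a spherical harmonic of degree $2$, and let $w_2$ be the coefficient of $r^2$ in $w^H$. The coefficient of $r^2$ in the shape operator is
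\[
-\nabla^2w_2-w_2\,\mathrm{id}-\tfrac13\Rm(\cdot,y,y,\cdot).
\]
Its trace is constant, whence $w_2=Y/(3(n+2))+\text{const}$. As the Weyl tensor vanishes, the trace-free part of $\Rm(\cdot,y,y,\cdot)$ on $T_yS^n$ is $(\nabla^2Y)^\circ/(2(n-1))$. Thus
\begin{equation}
A_2=-c\,(\nabla^2Y)^\circ,\qquad c=\frac n{2(n-1)(n+2)}.
\end{equation}
This proves the last assertion.

Since $dR=0$, the contracted Bianchi identity shows that all traces of $T$ vanish. The terms of order $r^3$ in \eqref{divA} give
\[
\dv A_3=d\ell+T(y,y,\cdot)
\]
with a linear function $\ell$. Both $\dv A_3$ and $T(y,y,\cdot)$ are $L^2$-orthogonal to the conformal vector fields $\nabla y_k$, so $\ell=0$. Put
\[
Z=y_k\nabla Y-Y\nabla y_k=2y_kEy-Ye_k-y_kYy.
\]
Since $\nabla^2y_k$ is a multiple of the metric, the symmetric trace-free part of $\nabla Z$ is $y_k(\nabla^2Y)^\circ$. After an integration by parts, $\alpha_k/c$ is therefore the mean value over $S^n$ of
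\[
T(y,y,Z)=2y_kT(y,y,Ey)-Y\,T(y,y,e_k)-y_kY\,T(y,y,y).
\]
The mean of a product of four coordinates is the sum over all pairings of the indices, divided by $(n+1)(n+3)$. For six coordinates the denominator is $(n+1)(n+3)(n+5)$. With $P=E^{ij}T_{kij}$ and $Q=E^{ij}T_{ijk}$ we obtain
\[
\frac{(n+1)(n+3)}c\,\alpha_k=2(P+Q)-2Q-\frac{2(P+2Q)}{n+5}=\frac{2\big((n+4)P-2Q\big)}{n+5}.\qedhere
\]
\end{proof}

\begin{lem}\label{nonclosed}
On $\R P^{n+1}$ there are metrics arbitrarily $C^\infty$-close to the round one with $R=n(n+1)$ and $d\alpha\not\equiv0$.
\end{lem}

\begin{proof}
In a small stereographic chart the round metric is $g_0=e^{2\sigma}\delta$, where $e^{-\sigma}=1+|x|^2/4$. For distinct $i,j,k$ and a function $\zeta$ of compact support in the chart, consider the symmetric tensor whose only non-zero entries are
\[
q_{ij}=q_{ji}=\partial_k\zeta,\qquad q_{ik}=q_{ki}=-\partial_j\zeta.
\]
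It is trace-free and satisfies $\sum\partial_a\partial_bq_{ab}=0$. Taking sums of such tensors, with $\zeta$ equal near $0$ to a multiple of a power of $x_k$, we obtain two tensors $q'$ and $q''$ with these properties whose only non-zero entries near $0$ are
\[
q'_{13}=q'_{31}=\sum_{k\ne1,3}x_k^2,\qquad q''_{12}=q''_{21}=x_3^4.
\]
Put $q=e^{(2-n)\sigma}(q'+tq'')$, with $t\in\R$ to be chosen. For any function $v$, the trace-free $g_0$-Hessian of $e^\sigma v$ is $e^\sigma(\partial^2v)^\circ$. Integrating against $q$, we see that $\dv\dv q=0$ with respect to $g_0$. As $q$ is trace-free, $g_0+\e q$ has scalar curvature $n(n+1)+O(\e^2)$.

The operator $\bar\Delta+n+1$ is invertible on the round $\R P^{n+1}$. By the implicit function theorem there are thus conformal metrics $g_\e=g_0+\e q+O(\e^2)$ with $R=n(n+1)$, where the error term is controlled in every $C^k$.

Subtract from the curvature tensor of $g_\e$ the tensor of constant curvature $1$ formed with $g_\e$, and write the difference as $\e(D'+tD'')+O(\e^2)$. The subtracted tensor is parallel, so the last assertion of Lemma \ref{LB} gives
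\[
\alpha=\e^2\beta+O(\e^3),\qquad\beta=B\big(D'+tD'',\bar\nabla(D'+tD'')\big).
\]
Since $q'=O(|x|^2)$ and $q''=O(|x|^4)$, the leading terms of $D'$ and $D''$ at $0$ are the Euclidean linearized curvature tensors of $q'$ and $q''$. In particular $D''=O(|x|^2)$. Hence $d\beta(0)$ is an affine function of $t$, and its slope is the differential at $0$ of $B(D'(0),\partial D'')$.

Near $0$ both $q'$ and $q''$ are trace-free and divergence-free, so their Euclidean linearized Ricci tensors are $-\frac12\Delta q'$ and $-\frac12\Delta q''$. These are trace-free, and up to symmetry their only entries are
\[
E_{13}=-(n-1)\qquad\text{and}\qquad\Ric''_{12}=-6x_3^2.
\]
Up to the Lie derivative of $\delta$ along $\frac13(x_3^3\partial_1+x_1^3\partial_3)$, the tensor $q'$ is $|x|^2$ times a constant tensor. Therefore $D'(0)$ has no Weyl part, and \eqref{B} applies. It gives
\[
B(D'(0),\partial D'')=-24(n-1)c_n\,x_3\,dx_2+O(|x|^2).
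\]
The slope is thus non-zero. Choose $t$ with $d\beta(0)\ne0$, and then $\e$ small.
\end{proof}

\begin{cor}\label{generic}
On any closed manifold of dimension at least $3$, the metrics with $d\alpha\not\equiv0$ form an open and dense set.
\end{cor}

\begin{proof}
The value of $d\alpha$ at a point is a real analytic function on the connected space of $4$-jets of metrics. By Lemma \ref{nonclosed} this function is not identically zero.
\end{proof}

\section{Non-existence in odd dimensions}\label{S6}

The following lemma is related to the theorem of Laudenbach--Sikorav \cite{LS} and Polterovich \cite{Pl} on the displacement of non-Lagrangian submanifolds. Its proof borrows the mirror symmetry of Wilson's plugs \cite{Wi}.

\begin{lem}\label{nozero}
Let $N$ be closed and connected, with $\dim N=n+1\ge3$ and $\chi(N)=0$. If $\omega$ is a $1$-form with $d\omega\not\equiv0$, then $\omega+d\psi$ has no zeros for some $\psi\in C^\infty(N)$.
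\end{lem}

\begin{proof}
It suffices to find a vector field $\tilde X$, with flow $\Phi_s$, such that $\omega$ has positive integral over every orbit segment of duration $3$. For then
\[
\psi=\frac13\int_0^3(3-s)\,\omega(\tilde X)\circ\Phi_s\,ds
\]
satisfies
\[
(\omega+d\psi)(\tilde X)=\frac13\int_0^3\omega(\tilde X)\circ\Phi_s\,ds>0.
\]
Before constructing $\tilde X$, we are free to pull $\omega$ back by a diffeomorphism and to add an exact form.

\emph{Flow boxes.} Let $X$ be a vector field without zeros. By compactness there are finitely many closed transversal discs whose union meets every orbit segment of duration $1$. We make them disjoint, one after the other. Each point of the disc under consideration has a small disc neighbourhood which the flow moves off the discs already treated, for all times in some open subinterval of $(0,\frac12)$ as close to $0$ as we wish. Cover the disc by finitely many of these neighbourhoods, and replace it by their images at pairwise different small times. In the end we have disjoint closed transversal discs whose union meets every orbit segment of duration $2$.

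Enlarging and thickening them slightly, we obtain disjoint flow boxes
\[
Q_i\cong D\times[-\tau,\tau],\qquad X=\partial_t,\qquad\tau<\tfrac12,
\]
where $D$ is the closed unit disc in $\R^n$. We choose the coordinates $y$ on $D$ so that the original disc is $D'\times\{0\}$, where $D'\subset\operatorname{int}D$ does not meet the axis $\{y_1=y_2=0\}$. Let $Q_i^\pm=Q_i\cap\{\pm t\ge\tau/2\}$.

\emph{Normalization of $\omega$.} Take a chart in which $d\omega(\partial_1,\partial_2)>0$. By the disc theorem \cite{Pa} there is a diffeomorphism of $N$ that maps the $Q_i^\pm$ onto small disjoint boxes in this chart, by maps of the form
\[
(y,t)\mapsto x_i^\pm+\e(y_1,\pm y_2,y_3,\dots,y_n,s_i^\pm t).
\]
The signs $s_i^\pm$ are chosen to match the orientations. After pulling back we may thus assume that $\pm d\omega(\partial_{y_1},\partial_{y_2})>0$ in $Q_i^\pm$.

Let $\Theta=y_1\partial_{y_2}-y_2\partial_{y_1}$, with flow $\mathcal R_s$, and let $m$ be the mean of $\omega(\Theta)$ over the orbits of $\Theta$. By Stokes' theorem, $\pm m>0$ in $Q_i^\pm$ away from the axis. The function
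\[
\psi_1=-\frac1{2\pi}\int_0^{2\pi}s\,\omega(\Theta)\circ\mathcal R_s\,ds
\]
satisfies $\Theta\psi_1=m-\omega(\Theta)$ in the boxes. Extending it to $N$ and adding $d\psi_1$ to $\omega$, we may assume $\omega(\Theta)=m$.

\emph{The vector field.} Let $\zeta(y)\ge0$ be radial, compactly supported in $\operatorname{int}D$, and positive on $D'$. Let $\gamma(t)\not\equiv0$ be odd, non-negative for $t>0$, and supported in $\{\tau/2<|t|<\tau\}$. Put
\[
\tilde X=X+\Lambda\zeta(y)\gamma(t)\Theta
\]
in the boxes, and $\tilde X=X$ elsewhere. Since $\gamma$ is odd, orbits of $X$ and $\tilde X$ that enter a box at the same point leave it at the same point and at the same time. Every orbit segment of $\tilde X$ of duration $3$ therefore contains a complete passage through some box that starts in $D'\times\{-\tau\}$. Now
\[
\omega(\tilde X)=\omega(X)+\Lambda\zeta\gamma m,\qquad\zeta\gamma m\ge0.
\]
The function $\zeta\gamma m$ is invariant under $\mathcal R_s$, so its integral over such a passage is at least some $c>0$ independent of $\Lambda$. It suffices to take $\Lambda c>3\sup|\omega(X)|$.
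\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
By Corollary \ref{generic} it is enough to consider $g\in\mathcal P(N)$ with $d\alpha\not\equiv0$. If the function $U$ in \eqref{psi} is constant, Lemmas \ref{VH} and \ref{VF} give
\begin{equation}\label{V5}
V^F=r^5\big(d\psi-2(n+1)a_F\,\alpha\big)^\sharp+O(r^6).
\end{equation}
Since $a_F>0$ and $\chi(N)=0$, Lemma \ref{nozero} provides a function $\psi^*$ such that $d\psi^*-2(n+1)a_F\alpha$ has no zeros. Take $u=0$, choose $\f_2$ so that $U=0$, and then $\f_4$ so that $\psi=\psi^*$. For small $r>0$ the field $V^F$ has no zeros. By Lemma \ref{class} there is no solution for $f=\f^r/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
Let $g$ be a metric on $\R P^{n+1}$ given by Lemma \ref{nonclosed}. We take it so close to the round one that it is pointwise $\frac12$-pinched and $n\bar\Delta+R$ is invertible. Put $\f_2=\f_4=0$. Then $U$ is constant and \eqref{V5} holds. Choose $\psi^*$ as before, and solve the equation $\psi=\psi^*$ for $u$. Again $V^F$ has no zeros for small $r>0$.

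The construction of $V^F$ is local, so the same is true after lifting $g$ and $u$ to $S^{n+1}$. By Lemma \ref{class}, the equation $F=1/r$ has no closed, strictly convex solution in $(S^{n+1},e^{2r^2u}g)$. These metrics converge to $g$ as $r\to0$.
\end{proof}

\begin{rem}
By Theorem \ref{compact} (i), non-existence persists under small perturbations of the metric and of $f$. In view of Remark \ref{dim3}, Lemma \ref{class} holds for all metrics if $n=2$. Hence, on every closed $3$-manifold, the conclusion of Theorem \ref{odd} holds for an open and dense subset of the space of \emph{all} metrics.
\end{rem}

\section{Loss of compactness on ellipsoids}\label{S7}

We now prove Theorem \ref{compact} (ii). The solutions will develop a singularity of Pogorelov's type \cite{Po} along a closed geodesic.

Where $x_{n+2}=b\sin\phi$, the ellipsoid has the principal curvatures $bW^{-3/2}$, once, and $bW^{-1/2}$, $n$ times, with $W=\sin^2\phi+b^2\cos^2\phi$. Thus $\bar K_{\min}/\bar K_{\max}=W$, whose minimum is $b^2$. Away from the poles the metric is
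\[
dz^2+a(z)^2g_{S^n},\qquad g_{S^n}=d\rho^2+\cos^2\!\rho\,dt^2+\sin^2\!\rho\,g_{S^{n-2}},
\]
where $\rho\in[0,\pi/2]$ is the distance from a great circle. The function $a$ is even, with $a(0)=1$ and $a''(0)=-k$, where $k=b^{-2}>2$.

Consider a graph $z=u(\rho)$ with the downward normal. Let $s$ be the arc length of its profile, and write $a\rho_s=\cos\theta$, $u_s=\sin\theta$ and $\mu=-a'(u)=ku+O(u^3)$. The principal curvatures are
\begin{equation}\label{lams}
\lam_1=\theta_s+\frac{\mu\cos\theta}a,\quad
\lam_2=\frac{\mu\cos\theta+\sin\theta\cot\rho}a,\quad
\lam_3=\frac{\mu\cos\theta-\sin\theta\tan\rho}a,
\end{equation}
where $\lam_2$ has multiplicity $n-2$. Differentiation gives
\begin{equation}\label{odecod}
\begin{aligned}
(\lam_2)_s&=m_2(\lam_1-\lam_2)+L\sin\theta\cos\theta,& m_2&=(\cot\rho\cos\theta-\mu\sin\theta)/a,\\
(\lam_3)_s&=-m_3(\lam_1-\lam_3)+L\sin\theta\cos\theta,& m_3&=(\tan\rho\cos\theta+\mu\sin\theta)/a,
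\end{aligned}
\end{equation}
with $L=-a''/a-(1-\mu^2)/a^2=k-1+O(u^2)$.

\begin{lem}\label{ode}
Let $n\ge3$ and $k>2$. There are $\rho_0,C>0$ with the following property. For $0<c\le1$ and $0<\e\le\e_0(c)$ there is a smooth, strictly convex graph $u_\e$ over $\{\rho\le\rho_0\}$ with $u_\e(0)=\e$ and
\begin{equation}\label{Kc}
\lam_1\lam_2^{n-2}\lam_3=c^n.
\end{equation}
Along a sequence $\e\to0$, the $u_\e$ converge smoothly on compact subsets of $(0,\rho_0]$ to a strictly convex graph $u_0$ with
\begin{equation}\label{u0}
C^{-1}c\rho^{2-2/n}\le u_0\le Cc\rho^{2-2/n}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Local existence.} Write $\rho=|y|$, $y\in\R^{n-1}$, and $u=\e+\ell^2v(y/\ell)$, where $v$ is a radial function on the unit ball with $v(0)=0$. For $\ell=0$ equation \eqref{Kc} becomes
\[
\frac\mu a\det\Big(\frac\mu a\,\mathrm{id}+\frac{D^2v}{a^2}\Big)=c^n,
\]
with $a$ and $\mu$ evaluated at $\e$. For small $\e$ it is solved by a positive multiple of $|y|^2$. The linearization there is a multiple of the Laplacian, which is an isomorphism from the radial $C^{2,1/2}$-functions vanishing at $0$ onto the radial $C^{0,1/2}$-functions. The implicit function theorem and elliptic regularity give a smooth solution near $\rho=0$. It satisfies $\lam_1=\lam_2>\lam_3>0$ at $\rho=0$.

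Let $\delta=(k-2)/3$. Fix a small $\eta>0$, depending only on $n$ and $k$, and let $\rho_0<\eta$. We continue the solution in $0<\rho\le\rho_0$ as long as
\begin{equation}\label{boot}
0<\theta<\eta,\qquad u<\eta c,\qquad u\theta<\eta\rho,\qquad\lam_3>0.
\end{equation}
In this range $m_2$, $m_3$, $L$ and $\lam_2-\lam_3=\sin\theta/(a\sin\rho\cos\rho)$ are positive, and
\[
m_3(\lam_2-\lam_3)=(1+O(\eta))\sin\theta.
\]

\emph{A lower bound for $\lam_3$.} We claim that
\begin{equation}\label{inv}
\lam_1-\lam_3<(1+\delta)(\lam_2-\lam_3).
\end{equation}
This is true at $\rho=0$. As long as the weak inequality holds, \eqref{odecod} implies
\begin{equation}\label{l3}
(\lam_3)_s\ge(k-2-\delta-O(\eta))\sin\theta\ge\delta u_s>0.
\end{equation}
At a first point of equality in \eqref{inv} we would have $\lam_1>\lam_2>\lam_3$. By \eqref{odecod}, both $\lam_2$ and $\lam_2-\lam_3$ would have positive derivative there, and $(\lam_1)_s<0$ by \eqref{Kc} and \eqref{l3}. The left-hand side of \eqref{inv} would then be strictly decreasing and the right-hand side increasing, which is impossible.

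Thus \eqref{l3} holds throughout, and we obtain
\begin{equation}\label{l3u}
\delta u\le\lam_3\le Cu,\qquad\rho\theta\le Cu,
\end{equation}
where the last inequality follows from $\lam_3>0$.

\emph{Upper bounds.} Since $\lam_1\ge\theta_s$ and $\lam_2\ge\theta/(C\rho)$, we deduce from \eqref{Kc} and \eqref{l3u} that
\[
\theta^{n-2}\frac{d\theta}{d\rho}\le\frac{Cc^n\rho^{n-2}}u.
\]
Insert first $u\ge\e$ and then $u\ge\rho\theta/C$, and integrate, using $n\ge3$. This gives
\begin{equation}\label{up}
\theta\le C\min\big(\e^{-\frac1{n-1}}\rho,\;c\rho^{1-\frac2n}\big),\qquad u\le\e+Cc\rho^{2-\frac2n},
\end{equation}
and hence
\[
u\theta/\rho\le C\big(\e^{\frac{n-2}{n-1}}+\rho^{2-\frac4n}\big).
\]
If $\rho_0$ is small, independently of $c$, and $\e\le\e_0(c)$, none of the upper bounds in \eqref{boot} can be reached. Nor can $\theta$ return to $0$: at such a point $\theta_s\le0$, so that $c^n\le(\mu/a)^n\le(C\eta c)^n$. Finally $\lam_2\ge\lam_3\ge\delta\e$, so \eqref{Kc} remains a regular differential equation for $(u,\theta)$. The solution therefore exists up to $\rho_0$.

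\emph{The limit.} Where $\e\le c\rho^{2-2/n}$, the estimates \eqref{up} give $\lam_3\le Cc\rho^{2-2/n}$ and $\lam_2\le Cc\rho^{-2/n}$, whence $\lam_1\ge C^{-1}c\rho^{-2/n}$. As $\mu\le Cc\rho^{2-2/n}$, we get $\theta_s\ge C^{-1}c\rho^{-2/n}$ there after decreasing $\rho_0$. Two integrations yield
\[
\liminf_{\e\to0}u_\e\ge C^{-1}c\rho^{2-2/n}.
\]
By \eqref{l3u} the differential equation is thus uniformly regular on compact subsets of $(0,\rho_0]$. A subsequence converges smoothly there, and the limit satisfies \eqref{u0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact} \textup{(ii)}]
The graph of $\hat u=\tau\sin^2\rho$ over $S^n$ is a smooth closed hypersurface. By \eqref{lams} it has $\lam_2>0$ and
\[
\lam_1=\tau\big(2\cos^2\rho+(k-2)\sin^2\rho+O(\tau)\big),\qquad\lam_3=\tau\sin^2\rho\,\big(k-2+O(\tau)\big).
\]
Fix $\tau>0$ so small that it is strictly convex for $\rho>0$. By \eqref{u0} we can fix $c$ with $u_0(\rho_0)<\hat u(\rho_0)$, and then $\rho_1\in(0,\rho_0)$ with $u_0(\rho_1)>\hat u(\rho_1)$.

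We join the two graphs over $[\rho_1,\rho_0]$. For large $\Lambda$ the functions
\[
\Psi_1=e^{\Lambda(u_\e-z)}-1,\qquad\Psi_2=e^{\Lambda(\hat u-z)}-1
\]
have positive definite Hessians near their zero sets, uniformly for small $\e$ in our sequence. Let $\max_\sigma$ be a regularized maximum: a smooth convex function of two variables, with non-negative partial derivatives of sum $1$, that equals the maximum when the arguments differ by at least $\sigma$.

For small fixed $\sigma$, the function $\max_\sigma(\Psi_1,\Psi_2)$ has positive definite Hessian along its zero set and negative $z$-derivative. The zero set is therefore a strictly convex graph. It agrees with $u_\e$ near $\rho_1$ and with $\hat u$ near $\rho_0$, and it converges smoothly to a strictly convex graph as $\e\to0$. Continuing it by $u_\e$ and $\hat u$, we obtain a closed, strictly convex graph $M_\e$ over $S^n$.

Regard $K^{1/n}|_{M_\e}$ as a function on $S^n$. It equals $c$ on a fixed neighbourhood of $\{\rho\le\rho_1\}$, and hence it converges in $C^\infty(S^n)$ to a positive function. Extend it independently of $z$ to a band containing all $M_\e$, and interpolate to the constant $1$ near the poles with a fixed cut-off function. This gives $f_\e\to f>0$ in $C^\infty(N_b)$ with $F|_{M_\e}=f_\e$. But at $\rho=0$ we have $\lam_1^{n-1}=c^na/\mu\to\infty$.
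\end{proof}

\section{Existence in even dimensions}\label{S8}

Let $N$ be pointwise $\frac12$-pinched and orientable. Let $\mathcal I$ be the set of all strictly convex immersions of $S^n$, and let $\mathcal O$ be the convex set of all positive functions. No element of $\mathcal I$ is a multiple cover, since by Theorem \ref{esch} the covered hypersurface would be simply connected. Theorem \ref{compact} (i) gives properness, so Theorem \ref{degree} applies. As in \cite{RS,S2}, the degree can be read off from small spheres.

\begin{lem}\label{count}
The sum of the signs is $-\chi(N)$.
\end{lem}

\begin{proof}
In Section \ref{S4} take $u=\f_4=0$, and choose $\f_2$ so that $U$ is a Morse function. By Lemmas \ref{VH} and \ref{VF} and the smooth dependence on $(r,p)$, we have $r^{-3}V^F\to\bar\nabla U$ in $C^1$. By Lemma \ref{class} the solutions $M_{r,p}$ for $f=\f^r/r$ therefore correspond bijectively to the critical points of $U$, if $r$ is small.

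Let $J$ be the Jacobi operator of such a solution in the rescaled metric, regarded as an operator on $S^n$. Its coefficients converge to those of $-\frac1n(\Delta+n)$ as $r\to0$. By perturbation theory \cite{Ka}, the spectrum of $J$ in $\{\operatorname{Re}\lam\le\frac12\}$ consists of one simple real eigenvalue near $-1$ and of $n+1$ eigenvalues near $0$. The spectral projection $\Pi$ belonging to the latter converges to the projection onto the linear functions.

Differentiate \eqref{LS} with respect to $p$ at the zero of $V^F$. With $v_\xi$ defined for the family $M_{r,p}$ as in \eqref{vxi}, we get
\[
Jv_\xi=r\spd{\bar\nabla_\xi V^F}y=r^4\spd{(\bar\nabla^2U+O(r))\xi}y.
\]
Apply $\Pi$. In the basis $\Pi v_{e_i}$, the restriction of $J$ to the range of $\Pi$ has the matrix $r^4(\bar\nabla^2U+o(1))$. Thus the solution is non-degenerate, and its sign is $-\operatorname{sign}\det\bar\nabla^2U$. The lemma follows from the Poincar\'e--Hopf theorem.
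\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
By the theorem of Brendle and Schoen \cite{BS}, a closed, pointwise strictly $\frac14$-pinched manifold is diffeomorphic to a spherical space form. The universal cover of $N$ is therefore a sphere of even dimension, and has Euler characteristic $2$. By Theorem \ref{degree} and Lemma \ref{count}, equation \eqref{main} has at least two solutions on the cover for an open and dense set of positive functions. By Theorem \ref{compact} (i) it has at least one for every positive function, in particular for the lift of $f$. The projection of this solution to $N$ solves \eqref{main}.
\end{proof}

\end{document}
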